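\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newcommand{\Sec}{\mathbb{S}ec}
\newcommand{\G}{\mathscr{G}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\T}{\mathsf{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Notation}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Complete singular forms by Gaussian elimination]{Complete singular collineations and quadrics by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

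\begin{abstract}
We give a short proof of the theorem of Casarotti, Corniani and Massarenti which shows that the spaces of complete collineations and quadrics of rank $h$ are wonderful, and determines their Picard rank and their effective and nef cones. The proof iterates one step of Gaussian elimination. It uses neither the maximal rank case nor the theory of spherical varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We give an elementary proof of the main theorem of A. Casarotti, E. Corniani and A. Massarenti on complete singular collineations \cite[Theorem 1.1]{CCM23}. Their theorem extends to matrices of any given rank the work of I. Vainsencher \cite{Va84} and of Massarenti \cite{Ma20} on matrices of maximal rank.

Let $1\leq h\leq n+1\leq m+1$, and let $\mathbb{P}^N$ be the projective space of $(n+1)\times(m+1)$ matrices. The matrices of rank at most $k$ form the secant variety $\Sec_k(\mathcal{S}^{n,m})$ of the Segre variety $\mathcal{S}^{n,m}\subset\mathbb{P}^N$. The following statement collects Theorem \ref{wond}, Lemma \ref{colors} and Propositions \ref{nef}, \ref{eff} in the form given in \cite{CCM23}.

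\begin{thm}\label{main}
Let $\mathcal{C}(n,m,h)$ be obtained from $\Sec_h(\mathcal{S}^{n,m})$ by blowing up the strict transforms of $\Sec_k(\mathcal{S}^{n,m})$ for $k=1,\dots,h-1$, in this order, and let $E_1,\dots,E_{h-1}$ be the exceptional divisors. The action $(A,B)\cdot Z=AZB^{\T}$ of $SL(n+1)\times SL(m+1)$ lifts to $\mathcal{C}(n,m,h)$, and makes it a wonderful variety with boundary divisors $E_1,\dots,E_{h-1}$.

Suppose that $h\leq n$, and for $k=1,\dots,h$ let $D_k$ be the strict transform of the divisor cut out on $\Sec_h(\mathcal{S}^{n,m})$ by the top left $k\times k$ minor. Then $D_h=H_1+H_2$ for two distinct prime divisors $H_1,H_2$, the Picard rank of $\mathcal{C}(n,m,h)$ equals $h+1$, and
\begin{align*}
\Eff(\mathcal{C}(n,m,h))&=\langle E_1,\dots,E_{h-1},H_1,H_2\rangle,\\
\Nef(\mathcal{C}(n,m,h))&=\langle D_1,\dots,D_{h-1},H_1,H_2\rangle.
\end{align*}
\end{thm}

We compute the cones for $h=n+1$ at the same time, and Theorem \ref{sym} gives the symmetric analogue. The applications to Kontsevich spaces in \cite{CCM23} are not discussed here.

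In \cite{CCM23} smoothness is deduced from the tangent cones of the secant varieties and from fibrations on the exceptional divisors, and the orbits are obtained from Vainsencher's theorem. The Picard rank comes from the character group of a stabilizer, and is then used to identify the colors. The cones come from the theory of divisors on spherical varieties \cite{Br89} together with \cite{Ma20}.

Our proof replaces these steps with one observation, Lemma \ref{step}: \textit{the open subset of $\mathcal{C}(n,m,h)$ where the top left entry does not vanish is a vector bundle over $\mathcal{C}(n-1,m-1,h-1)$.} On this open set the divisors $E_k$ and $D_k$, for $k\geq 2$, are pulled back from the base. Iterating, we find an affine space $U\subset\mathcal{C}(n,m,h)$ whose translates cover the whole variety, in which the $E_k$ are coordinate hyperplanes, and whose complement is $D_1\cup\dots\cup D_h$. All of Theorem \ref{main} can be read off from $U$. For instance, the recursion ends at a product of two projective spaces, and $H_1,H_2$ come from the hyperplanes of the two factors. For the nef cone it suffices to take the constant term of a polynomial on $U$.

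Several ingredients are classical. Charts given by Gaussian elimination go back to J. G. Semple and J. A. Tyrrell \cite{Se51}, \cite{Ty56}. They are used by I. Kausz \cite[Section 4]{Ka00}, and by H. Fang and X. Wu \cite{FW24}, who prove with them that closely related varieties, defined as closures of images of rational maps, are wonderful. Induction on the size of the matrix, carried out chart by chart, is a known way to resolve determinantal varieties \cite{Sc17}, \cite{GS23}. The idea of studying a wonderful variety through one affine cell is due to C. De Concini and C. Procesi \cite{DP83}; see also \cite[Section 6.1]{BK05}. Our uses of this cell for the Picard group, and of the Lie--Kolchin theorem for the effective cone, are standard. The link between the nef cone and a cell contracted by a one-parameter subgroup appears in work of M. Brion \cite{Br02}. The simplification offered here consists in keeping the inductive step global over the base, so that it controls the complement of $U$ as well as $U$ itself, and in deriving the cones directly from the coordinates on $U$. No result of the works just mentioned is used in the proofs.

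\subsection*{Organization of the paper}
The ground field $K$ is algebraically closed. Its characteristic is arbitrary, except that it differs from two in Section \ref{secsym}. In Section \ref{secwond} we construct $U$ and prove that $\mathcal{C}(n,m,h)$ is wonderful. In Section \ref{secdiv} we describe the complement of $U$ and compute the Picard group and the two cones. In Section \ref{secsym} we turn to symmetric matrices.

\section{The big cell of $\mathcal{C}(n,m,h)$}\label{secwond}

Rows and columns are numbered starting from $0$, and $z_{i,j}$ are the homogeneous coordinates of $\mathbb{P}^N$. We write $Y_k=\Sec_k(\mathcal{S}^{n,m})$, and $M_k$ for the affine variety of $(n+1)\times(m+1)$ matrices of rank at most $k$. So $M_0=\{0\}$, and $M_k$ is the cone over $Y_k$.

\subsection{Preliminaries}

\begin{Definition}
A smooth projective variety with an action of a semi-simple simply connected group is \textit{wonderful} if it has an open orbit whose complement is a simple normal crossing divisor $E_1\cup\dots\cup E_r$, and the orbit closures are exactly the intersections $\bigcap_{k\in I}E_k$ for $I\subseteq\{1,\dots,r\}$. The prime divisors $E_k$ are its \textit{boundary divisors}.
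\end{Definition}

The cones $\Eff(X)$ and $\Nef(X)$ lie in the real vector space $N^1(X)$ of divisors modulo numerical equivalence, whose dimension is the Picard rank $\rho(X)$. Besides the basic properties of divisor class groups \cite[Section II.6]{Ha77}, we need three general facts.
\begin{itemize}
\item[-] Blow-ups, their exceptional divisors, and strict transforms commute with flat base change.
\item[-] Every non-zero finite-dimensional representation of a connected solvable linear algebraic group contains an eigenvector (Lie--Kolchin).
\item[-] On a projective variety ampleness depends only on the numerical class, and the nef cone is the closure of the ample cone \cite{Kl66}.
\end{itemize}

\begin{Notation}
Let $X=\mathcal{C}(n,m,h)$, and let $\pi:X\rightarrow Y_h$ be the composition of the blow-ups. We define $E_k$ as the pull-back to $X$ of the exceptional divisor of the $k$-th blow-up. The $E_k$ will turn out to be distinct prime divisors, so they are also the strict transforms. Via $\pi$ we identify $X\setminus\bigcup_kE_k$ with the set $O\subset Y_h$ of matrices of rank exactly $h$.

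The group $\G=GL(n+1)\times GL(m+1)$ preserves all the centers, so its action lifts to $X$ and preserves each $E_k$. Scalar matrices act trivially, hence $\G$ has the same orbits as $SL(n+1)\times SL(m+1)$. We denote by $\B\subset\G$ the subgroup of pairs of lower triangular matrices.

For $h\geq 2$, a prime marks the corresponding object for $(n-1,m-1,h-1)$. For example, $X'=\mathcal{C}(n-1,m-1,h-1)$. We embed $\G'$ in $\G$ by $(A,B)\mapsto(\diag(1,A),\diag(1,B))$.
\end{Notation}

\subsection{Gaussian elimination}
Set $X_0=\pi^{-1}(\{z_{0,0}\neq0\})$. For $h\geq 2$ let
$$L=\{(x',S)\in X'\times M'_{h-1}\ |\ S\text{ lies on the line }\pi'(x')\}$$
be the total space of the line bundle $\pi'^{*}\mathcal{O}(-1)$ on $X'$.

\begin{Lemma}\label{step}
For $h\geq2$ there is an isomorphism $X_0\cong K^n\times K^m\times L$ under which $\pi$ maps $(u,v,x',S)$ to the class of
\begin{equation}\label{schur}
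Z=\begin{pmatrix}1&v^{\T}\\ u&uv^{\T}+S\end{pmatrix}.
\end{equation}
The resulting vector bundle projection $\varphi:X_0\rightarrow X'$ is $\G'$-equivariant. On $X_0$ the divisor $E_1$ is the product of $K^n\times K^m$ with the zero section of $L$, and $E_k=\varphi^*E'_{k-1}$ for $k\geq2$.
\end{Lemma}
\begin{proof}
A point of $\{z_{0,0}\neq0\}\subset\mathbb{P}^N$ has a unique representative of the form (\ref{schur}), and $\rank Z=1+\rank S$. Hence, in the coordinates $(u,v,S)$,
$$Y_k\cap\{z_{0,0}\neq0\}=K^n\times K^m\times M'_{k-1}\qquad\text{for }k=1,\dots,h.$$
Over this open set the first blow-up is therefore the product of $K^n\times K^m$ with the blow-up of the cone $M'_{h-1}$ at its vertex. The latter is the total space $L_0$ of $\mathcal{O}(-1)$ on $Y'_{h-1}$. Its exceptional divisor is the zero section, and for $k\geq2$ the strict transform of the subcone $M'_{k-1}$ is the preimage of $Y'_{k-1}$.

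So after the first blow-up we have a vector bundle $K^n\times K^m\times L_0\rightarrow Y'_{h-1}$ in which the strict transforms of $Y_2,\dots,Y_{h-1}$ are the preimages of $Y'_1,\dots,Y'_{h-2}$. By flat base change, the remaining $h-2$ blow-ups and their exceptional divisors are the pull-backs of those defining $X'$. This gives the isomorphism and the description of the $E_k$.

Finally, $(A,B)\in\G'$ preserves $X_0$ and replaces $S$ in (\ref{schur}) with $ASB^{\T}$. So $\varphi$ is equivariant on the dense subset $O\cap X_0$, and hence everywhere.
\end{proof}

We define the \textit{big cell} $U\subset X$ recursively: $U=X_0$ if $h=1$, and $U=\varphi^{-1}(U')$ if $h\geq2$. Let $\Lambda_n$ be the affine space of $(n+1)\times h$ matrices with ones on the diagonal and zeros above it, and define $\Lambda_m$ likewise. For $t\in K^{h-1}$ put
$$\delta(t)=\diag(1,\ t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_{h-1}).$$

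\begin{Proposition}\label{cell}
The $\G$-translates of $U$ cover $X$. There is an isomorphism $U\cong\Lambda_n\times\Lambda_m\times K^{h-1}$ under which
\begin{equation}\label{ldu}
\pi(P,Q,t)=[P\,\delta(t)\,Q^{\T}]
\end{equation}
and $E_k$ restricts to the divisor of $t_k$.
\end{Proposition}
\begin{proof}
If $h=1$ then $U$ is the standard affine chart of $X=\mathbb{P}^n\times\mathbb{P}^m$. Let $h\geq2$ and assume the statement for $X'$. Then $\G'\cdot U=\varphi^{-1}(\G'\cdot U')=X_0$. Permuting rows and columns we see that the translates of $X_0$ cover $X$.

Over $U'$ the line bundle $L$ has the nowhere vanishing section $P'\delta(t')Q'^{\T}$. Write $t'=(t_2,\dots,t_{h-1})$, and define the fiber coordinate $t_1$ by $S=t_1P'\delta(t')Q'^{\T}$. Then $(u,v,t_1,P',Q',t')$ are coordinates on $U$, and (\ref{schur}) becomes (\ref{ldu}) with
$$P=\begin{pmatrix}1&0\\ u&P'\end{pmatrix},\qquad Q=\begin{pmatrix}1&0\\ v&Q'\end{pmatrix}.$$
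The equations of the $E_k$ follow from Lemma \ref{step}.
\end{proof}

\begin{Remark}\label{borel}
Formula (\ref{ldu}) shows how $\B$ acts. A pair $(A,B)$ of lower unitriangular matrices maps $(P,Q,t)$ to $(AP,BQ,t)$. The pair $(\diag(a_0,\dots,a_n),\diag(b_0,\dots,b_m))$ acts by
\begin{equation}\label{torus}
p_{i,j}\mapsto\frac{a_i}{a_j}\,p_{i,j},\qquad q_{i,j}\mapsto\frac{b_i}{b_j}\,q_{i,j},\qquad t_k\mapsto\frac{a_kb_k}{a_{k-1}b_{k-1}}\,t_k,
\end{equation}
where $p_{i,j},q_{i,j}$, for $i>j$, are the free entries of $P,Q$. Indeed, these automorphisms of $U$ agree with the action on the dense subset $U\cap O$, and hence on all of $U$.

The unitriangular pairs are transitive on $\Lambda_n\times\Lambda_m$, and the diagonal pairs rescale the $t_k$ independently. Therefore $U$ is $\B$-stable, and its $\B$-orbits are the sets
$$U_I=\{(P,Q,t)\ |\ t_k=0\text{ if and only if }k\in I\},\qquad I\subseteq\{1,\dots,h-1\}.$$
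\end{Remark}

\begin{thm}\label{wond}
The variety $X=\mathcal{C}(n,m,h)$ is wonderful, with boundary divisors $E_1,\dots,E_{h-1}$.
\end{thm}
\begin{proof}
By Proposition \ref{cell} the projective variety $X$ is covered by affine spaces $gU$ in which the $E_k$ are distinct coordinate hyperplanes. So $X$ and the $E_k$ are smooth, and the $E_k$ cross normally.

Let $O_I$ be the set of points which lie on $E_k$ exactly for $k\in I$. It is $\G$-stable and $O_I\cap U=U_I$. Hence $O_I=\G\cdot U_I$, which is a single orbit by Remark \ref{borel}. The $O_I$ partition $X$, and in each chart $gU$ we see that the closure of $O_I$ is $\bigcap_{k\in I}E_k$. In particular each $E_k$ is an orbit closure of a connected group, and so it is irreducible.
\end{proof}

\section{Divisors on $\mathcal{C}(n,m,h)$}\label{secdiv}

In this section we describe $X\setminus U$, and deduce from it the Picard group and the cones of $X$. For $k=1,\dots,h$ let $\Delta_k$ be the top left $k\times k$ minor. The strict transform $D_k$ is the closure in $X$, with multiplicities, of the divisor of $\Delta_k$ on $O$. We set
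$$e=\begin{cases}2&\text{if }h\leq n;\\ 1&\text{if }h=n+1\leq m;\\ 0&\text{if }h=n+1=m+1.\end{cases}$$
This number is the same for $X$ and $X'$.

\begin{Lemma}\label{colors}
We have $D_h=H_1+\dots+H_e$, where $D_1,\dots,D_{h-1},H_1,\dots,H_e$ are distinct prime divisors whose union is $X\setminus U$.
\end{Lemma}
\begin{proof}
If $h=1$ then $X=\mathbb{P}^n\times\mathbb{P}^m$ and $\Delta_1=x_0y_0$ in the homogeneous coordinates of the factors. Each factor of positive dimension contributes one component, and the claim follows.

Let $h\geq2$. Every $E_k$ meets $U\subset X_0$, so none of them is a component of the divisor $\pi^*\{z_{0,0}=0\}$. Hence this divisor is $D_1$, and its support is $X\setminus X_0$. The map $(P,Q)\mapsto[PQ^{\T}]$, defined on all pairs of rank $h$ matrices of sizes $(n+1)\times h$ and $(m+1)\times h$, is onto $O$. It pulls $z_{0,0}$ back to
\begin{equation}\label{quadric}
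p_{0,0}q_{0,0}+\dots+p_{0,h-1}q_{0,h-1},
\end{equation}
which is an irreducible polynomial because $h\geq2$. So $D_1$ is prime. It is not a component of any $D_k$ with $k\geq2$, since at the rank $h$ matrix
$$\diag\left(\begin{pmatrix}0&1\\1&0\end{pmatrix},\,I_{h-2},\,0\right)$$
the minor $\Delta_1$ vanishes while $\Delta_2,\dots,\Delta_h$ do not.

It remains to look at $X_0$. In (\ref{schur}) we have $\Delta_k(Z)=\Delta_{k-1}(S)$, so $D_k$ restricts on $X_0$ to $\varphi^*D'_{k-1}$ for $k\geq2$. Moreover $X_0\setminus U=\varphi^{-1}(X'\setminus U')$. A vector bundle projection pulls distinct prime divisors back to distinct prime divisors, and we conclude by induction on $h$.
\end{proof}

\begin{Notation}
Let $F_1,\dots,F_r$, with $r=h-1+e$, be the prime divisors listed in Lemma \ref{colors}. For an integral combination $D=\sum_ic_iF_i$ we write
$$\Gamma(D)=\{f\in K(X)^*\ |\ D+\dv(f)\geq0\}\cup\{0\}.$$
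This is a finite-dimensional subspace of the polynomial ring $K[U]$. It is $\B$-stable, because the connected group $\B$ preserves $U$ and hence each $F_i$.
\end{Notation}

\begin{Proposition}\label{nef}
The divisors $D_1,\dots,D_{h-1},H_1,\dots,H_e$ form a basis of $\Pic(X)$ and of $N^1(X)$, and they generate $\Nef(X)$. In particular, $\rho(X)=h-1+e$.
\end{Proposition}
\begin{proof}
The affine space $U$ has trivial class group and only constant units. So the $F_i$ form a basis of $\Pic(X)$.

Since $\G$ is open in an affine space, every line bundle on $\G\times X$ is pulled back from $X$. Hence all the translates $gF_i$ are linearly equivalent to $F_i$. They have no common point, because the translates of $U$ cover $X$. So $F_i$ is base point free, and in particular nef.

Conversely, let $D=\sum_ic_iF_i$ be base point free. Then some $f\in\Gamma(D)$ does not vanish at the origin of $U$. Consider the one-parameter subgroup of $\B$ given by $a_i=s^i$, $b_i=s^i$. By (\ref{torus}) it scales $p_{i,j}$ and $q_{i,j}$ by $s^{i-j}$, and $t_k$ by $s^2$. Thus it defines a grading of $K[U]$ in which all the variables have positive degree, and $\Gamma(D)$ is a graded subspace. Therefore $\Gamma(D)$ contains the constant term of $f$. So $1\in\Gamma(D)$, which means that $c_i\geq0$ for all $i$.

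It follows that ample divisors have non-negative coefficients in the basis $F_1,\dots,F_r$. If $D$ is numerically trivial and $A$ is ample, then $A+lD$ is ample for all $l\in\mathbb{Z}$, and this forces all the coefficients of $D$ to vanish. So the $F_i$ form a basis of $N^1(X)$. The closed cone $\langle F_1,\dots,F_r\rangle$ consists of nef classes and contains the ample cone, hence it equals $\Nef(X)$.
\end{proof}

\begin{Proposition}\label{eff}
The cone $\Eff(X)$ is generated by $E_1,\dots,E_{h-1},H_1,\dots,H_e$.
\end{Proposition}
\begin{proof}
Represent an effective class by $D=\sum_ic_iF_i$. Then $\Gamma(D)\neq0$, and by the Lie--Kolchin theorem it contains a $\B$-eigenvector $f$. The zero locus of $f$ in $U$ is a proper closed $\B$-stable subset, so it misses the dense orbit $U_{\emptyset}=U\setminus\bigcup_kE_k$. Hence the effective divisor $D+\dv(f)$ is a non-negative combination of
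$$E_1,\dots,E_{h-1},\quad D_1,\dots,D_{h-1},\quad H_1,\dots,H_e.$$

It remains to show that $D_1,\dots,D_{h-1}$ are redundant. We have
$$\Delta_k(P\delta(t)Q^{\T})=\prod_{i<k}t_i^{\,k-i},$$
so the divisor of the section $\pi^*\Delta_k$ of $\pi^*\mathcal{O}(k)$ is $D_k+\sum_{i<k}(k-i)E_i$. Comparing the sections $\Delta_k^h$ and $\Delta_h^k$, which have the same degree, we get
$$hD_k\sim kD_h+\sum_{i=1}^{k}i(h-k)E_i+\sum_{i=k+1}^{h-1}k(h-i)E_i$$
for $k=1,\dots,h-1$. All the coefficients are positive, and $D_h=H_1+\dots+H_e$.
\end{proof}

Taking $e=2$ in Lemma \ref{colors} and Propositions \ref{nef}, \ref{eff} completes the proof of Theorem \ref{main}.

\section{Complete rank $h$ quadrics}\label{secsym}

Assume that the characteristic of $K$ is not two, and let $1\leq h\leq n+1$. The symmetric $(n+1)\times(n+1)$ matrices of rank at most $k$ form the secant variety $\Sec_k(\mathcal{V}^n)$ of the quadratic Veronese variety. Let $\mathcal{Q}(n,h)$ be obtained from $\Sec_h(\mathcal{V}^n)$ by blowing up the strict transforms of $\Sec_k(\mathcal{V}^n)$ for $k=1,\dots,h-1$, and define $E_k$ and $D_k$ as before.

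\begin{thm}\label{sym}
The action $A\cdot Z=AZA^{\T}$ of $SL(n+1)$ makes $\mathcal{Q}(n,h)$ a wonderful variety with boundary divisors $E_1,\dots,E_{h-1}$. If $h\leq n$ then $D_h=2H$ for a prime divisor $H$, the Picard rank is $h$, and
$$\Eff(\mathcal{Q}(n,h))=\langle E_1,\dots,E_{h-1},H\rangle,\qquad\Nef(\mathcal{Q}(n,h))=\langle D_1,\dots,D_{h-1},H\rangle.$$
If $h=n+1$ then the Picard rank is $h-1$, and the same formulas hold with $H$ omitted.
\end{thm}
\begin{proof}
We follow Sections \ref{secwond} and \ref{secdiv} with $\G=GL(n+1)$, taking $S$ symmetric and setting $v=u$, $Q=P$, $B=A$. Thus $X_0\cong K^n\times L$ and $U\cong\Lambda_n\times K^{h-1}$. Only the following four steps change.
\begin{itemize}
\item[-] In Proposition \ref{cell}, the translates of $X_0$ cover $X$ because for every non-zero symmetric matrix $Z$ there is a vector $w$ with $w^{\T}Zw\neq0$.
\item[-] In (\ref{torus}), the coordinate $t_k$ is multiplied by $(a_k/a_{k-1})^2$. As $K$ is algebraically closed, the $t_k$ can still be rescaled independently by arbitrary non-zero factors.
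\item[-] In the case $h=1$ of Lemma \ref{colors}, we have $X=\mathbb{P}^n$ and $\Delta_1=x_0^2$. Its divisor is twice a hyperplane if $n\geq1$, and zero if $n=0$. So the induction gives $D_h=2H$ for $h\leq n$, and $D_h=0$ for $h=n+1$.
\item[-] In the case $h\geq2$ of Lemma \ref{colors}, the surjection onto $O$ is $P\mapsto[PP^{\T}]$, and (\ref{quadric}) becomes $p_{0,0}^2+\dots+p_{0,h-1}^2$. For $h\geq3$ this is irreducible. For $h=2$ it defines two distinct hyperplanes. They are exchanged by changing the sign of the second column of $P$, so they have the same image in $O$. In both cases $D_1$ is prime.
\end{itemize}
The proofs of Theorem \ref{wond} and Propositions \ref{nef}, \ref{eff} now apply, with $H_1,\dots,H_e$ replaced by $H$ if $h\leq n$, and omitted if $h=n+1$.
\end{proof}

\end{document}
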